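# Stability and an analytic magneto-roton in the D3-D7' quantum Hall fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the neutral bosonic fluctuations of the D3-D7' quantum Hall fluid, keeping their full dependence on the two internal spheres. The fractional states with $0.697\lesssim\nu/N\lesssim0.805$, previously found to be stable, are all unstable: they contain a triplet of mass squared $-2/\cos^2\psi_\infty$, below the Breitenlohner–Freedman bound. We then prove that the massive $\nu/N=1$ state of the same model is linearly stable and gapped at large flux and weak magnetic field, for all momenta and all internal harmonics. This state has a magneto-roton. We obtain its dispersion relation and the threshold for its appearance in closed form.

## 1 Introduction

A quantum Hall fluid is incompressible, and its lowest density wave is typically a magneto-roton, whose energy has a minimum at nonzero momentum [1]. Probe branes allow both properties to be examined at strong coupling. In the D3-D7' model of Bergman, Jokela, Lifschytz and Lippert [2], a D7-brane wraps $S^2\times S^2\subset S^5$, and worldvolume flux keeps it from slipping off, following an idea of Myers and Wapler [3]. Jokela, Lifschytz and Lippert [4] computed the fluctuations of its fractional Hall states numerically. They found a stable, gapped spectrum, with a magneto-roton in a range of parameters.

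Jokela, Järvinen and Lippert [5] later traced such rotons, in the D2-D8' model, to crossings of scalar and vector levels. Their argument takes the crossing, the mixing coefficients and the large-momentum behavior from numerics. The analysis of [4] was extended to nonzero temperature and anyonic boundary conditions in [6]. Kristjansen and Semenoff [7] constructed massless integer Hall states numerically from the same action and compared their energies with those of competing states. The fluctuation analyses in [4–6] keep only *singlets*, the modes that are constant on both spheres. We know of no proof of stability for any of these states, and of no derivation of a roton that is free of numerical input.

In this paper we remove the restriction to singlets and work analytically. We obtain three results.

1. We find the complete bosonic spectrum of the $AdS_4\times S^2\times S^2$ embeddings for arbitrary fluxes, and the exact condition for the Breitenlohner–Freedman (BF) bound [8] to hold. It follows that every state studied in [4] is unstable.
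2. The massive $\nu/N=1$ state has positive fluctuation energy and a gap in every bosonic channel, provided the flux $f$ is large and the magnetic field $b$ is small compared with $m^2$, the square of the mass parameter.
3. In this regime the lowest singlet has a roton minimum for $fb^2/m^4>18$. For $fb^2/m^4>6\sqrt3+4\sqrt6$ the roton is the absolute minimum of the singlet spectrum.

The last two results come from expanding around the D3-D5 system, whose zero-field spectrum is known [9, 10]. Weak-field mixing of scalar and vector mesons appears in [11]. A weak-coupling mass matrix for the two-flux defect was diagonalized in [12].

Section 2 reviews the model. Section 3 derives the quadratic action and describes our method. Section 4 contains the results and their proofs, and Section 5 discusses their scope.

## 2 Review of the model

### 2.1 Action

We work at zero temperature, set the AdS radius to one and absorb $2\pi\alpha'$ into $F$. The background is

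$$ds^2=r^2(-dt^2+dx^2+dy^2+dz^2)+\frac{dR^2+d\rho^2}{r^2}+\cos^2\psi\,d\Omega_1^2+\sin^2\psi\,d\Omega_2^2 ,$$

with $R=r\cos\psi$ and $\rho=r\sin\psi$. Up to a positive constant, the D7-brane action is

$$S=-\int\sqrt{-\det(g+F)}+\tfrac12\int C_4\wedge F\wedge F .$$

Up to orientation signs, $C_4$ is the sum of $r^4\,dt\,dx\,dy\,dz$ and $Y\,d\Omega_1\,d\Omega_2$, where

$$Y(\psi)=4\int_\psi^{\pi/2}\sin^2\psi'\cos^2\psi'\,d\psi' .$$

The brane wraps both spheres, sits at $z=0$ and follows a curve $X(\sigma)=(R,\rho)$. For $F_{\sigma t}=\mathcal E$, $F_{xy}=\mathcal B$ and flux $\mathcal Q\,d\Omega_2$, the Lagrangian of [2] is

$$\ell=-\cos^2\psi\sqrt{\sin^4\psi+\mathcal Q^2}\,\sqrt{r^4+\mathcal B^2}\,\sqrt{|X'|^2-\mathcal E^2}-Y\mathcal B\mathcal E . \tag{1}$$

In the background, $\mathcal B=b>0$ and $\mathcal Q=q\equiv f/2$.

### 2.2 Equations of motion

A Hall state is a Minkowski embedding, which ends smoothly at $R=0$, $\rho>0$. There is no charge at the tip, so $\partial\ell/\partial\mathcal E=0$. This gives $\ell=-T|X'|$ and $\mathcal E=bY|X'|/T$, where

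$$T^2=W^2(r^4+b^2)\cos^4\psi+b^2Y^2,\qquad W^2=\sin^4\psi+q^2 .$$

We take $\sigma$ to be Euclidean arclength, with tangent $X'=(\cos\vartheta,\sin\vartheta)$, normal $n=(-\sin\vartheta,\cos\vartheta)$ and curvature $\kappa=\vartheta'$. The embedding equation is then

$$\kappa=\partial_n\ln T . \tag{2}$$

The filling fraction is $\nu/N=4Y(\psi_\infty)/\pi$, where $\psi_\infty$ is the asymptotic angle. Two kinds of asymptotics will concern us [2].

- The *fractional states* of [4] have $q^2=\sin^2\psi_\infty-2\sin^4\psi_\infty$, with $\frac14<\sin^2\psi_\infty<\frac{25}{73}$.
- The *integer state* has $\psi_\infty=0$ and $\nu/N=1$, with $\rho\to m$ at infinity. Asymptotically it is a stack of D5-branes [7]. We take $m>0$, whereas [7] takes $m=0$.

## 3 Fluctuations

### 3.1 Quadratic action

We fix worldvolume reparametrizations by displacing the brane normally, $X\to X+\eta n$. The fluctuations are $\eta$, $z$ and a gauge field $a$ with $\mathfrak f=da$. All of them depend on the eight worldvolume coordinates.

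The background matrix $g+F$ has four $2\times2$ blocks, along $(t,\sigma)$, $(x,y)$ and the two spheres. We write the symmetric part of its inverse as $r^2\gamma^{ab}/(1-\mathcal E^2)$. In frames orthonormal on the unit spheres, $\gamma$ is diagonal:

$$\gamma^{tt}=-\frac1{r^4},\quad\gamma^{\sigma\sigma}=1,\quad\gamma^{xx}=\gamma^{yy}=\frac{v^2}{r^4},\quad\gamma^{\Omega_1}=\frac{1-\mathcal E^2}{R^2},\quad\gamma^{\Omega_2}=\frac{(1-\mathcal E^2)\rho^2}{r^4W^2}.$$

Here $p=r^4/(r^4+b^2)$ and $v^2=p(1-\mathcal E^2)$.

Now expand the action using

$$\sqrt{\det(1+\Xi)}=1+\tfrac12{\rm tr}\,\Xi+\tfrac18({\rm tr}\,\Xi)^2-\tfrac14{\rm tr}\,\Xi^2+\dots$$

The terms quadratic in $\mathfrak f$ are a Maxwell term built from $\gamma$ and terms of the form $\mathfrak f\wedge\mathfrak f$. The first-order change of the induced metric is diagonal and proportional to $\eta$. Hence $\eta$ mixes only with components of $\mathfrak f$ inside a block, and the coefficients can be read from (1). The result is

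$$\begin{aligned}\mathcal L_2={}&-\tfrac12T\gamma^{ab}\left(\partial_a\eta\,\partial_b\eta+r^4\partial_az\,\partial_bz\right)-\tfrac12U\eta^2-\frac{Tr^4}{4(1-\mathcal E^2)}\gamma^{ac}\gamma^{bd}\mathfrak f_{ab}\mathfrak f_{cd}\\&+\eta\left(C_E\mathfrak f_{\sigma t}+C_B\mathfrak f_{xy}+C_Q\mathfrak f_{\Omega_2}\right)+\Theta_B{\rm Pf}_B+\Theta_Q{\rm Pf}_Q\pm q\,(r^4)'z\,\mathfrak f_{\Omega_1}.\end{aligned}\tag{3}$$

Here $\mathfrak f_{\Omega_i}$ is the component along the $i$-th unit sphere. The Pfaffians of $\mathfrak f$ on $(\sigma,t,x,y)$ and $(\sigma,t,\Omega_2)$ are ${\rm Pf}_B=\mathfrak f_{\sigma t}\mathfrak f_{xy}+\dots$ and ${\rm Pf}_Q=\mathfrak f_{\sigma t}\mathfrak f_{\Omega_2}+\dots$. The Pfaffian on $(x,y,\Omega_2)$ has a coefficient depending only on $\sigma$, so it is a total derivative. The last term comes from the $r^4$ part of $C_4$ after integration by parts. Its sign will not matter.

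Let $\mathcal D=\partial_n-\kappa\,\partial/\partial|X'|$. Then $U=-\mathcal D^2\ell$, $C_A=\mathcal D\,\partial_A\ell$ and $\Theta_A=\partial_{\mathcal E}\partial_A\ell$. Using the background equations $\mathcal D\ell=\partial_{\mathcal E}\ell=0$, we find

$$\begin{aligned}
&C_E=\frac{b(2\kappa Y-\partial_nY)}{1-\mathcal E^2},\qquad C_B=\frac{T(1-\mathcal E^2)}{b}\,\partial_np-p\,\mathcal E\,\partial_nY,\\
&C_Q=-T(1-\mathcal E^2)\,\partial_n\frac q{W^2}+\frac{qb\,\mathcal E}{W^2}\,\partial_nY,\qquad\Theta_B=-pY,\qquad\Theta_Q=\frac{qbY}{W^2},\\
&U=\hat U-\frac{(1-\mathcal E^2)C_E^2}{T},\qquad \hat U=\partial_n^2T-2\kappa^2T .
\end{aligned}\tag{4}$$

The last line holds because eliminating $\mathcal E$ turns $-\ell$ into $T|X'|$.

### 3.2 The singlet sector

For singlets $z$ decouples, and the remaining fields obey a self-adjoint problem. Take the momentum along $x$, and write $E_\sigma=\mathfrak f_{\sigma t}$, $E_x=\mathfrak f_{xt}$ and $H=\mathfrak f_{\sigma x}$. These components enter (3) as

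$$\frac{pT}2\left(\frac{E_\sigma^2}{v^2}+\frac{E_x^2}{r^4}-H^2\right)-pY\left(E_\sigma\partial_xa_y-E_xa_y'-H\dot a_y\right)+C_E\eta E_\sigma .$$

We impose their Bianchi identity with a multiplier $e$, by adding $-(E_\sigma\partial_xe-E_xe'-H\dot e)$. The three components can then be eliminated algebraically.

Set $w=(a_y,e)$, and take $\eta\propto\cos kx$ and $w\propto\sin kx$. The values of $\omega^2$ are the stationary values of $Q_k/\mathcal N$, where

$$\begin{aligned}Q_k&=\int d\sigma\left[T\eta'^2+\hat U\eta^2+w'\!\cdot Gw'+2k\,\eta\,j\cdot w+\frac{k^2v^2}{r^4}\left(T\eta^2+w\cdot Gw\right)\right],\\ \mathcal N&=\int\frac{d\sigma}{r^4}\left(T\eta^2+w\cdot Gw\right),\end{aligned}\tag{5}$$

and

$$w\cdot Gw=pT\,a_y^2+\frac{r^4}{pT}\,(e+pYa_y)^2,\qquad j=\left(-\frac Tb\,\partial_nv^2,\ \ bT\,\partial_n\frac Y{T^2}\right).\tag{6}$$

Regularity at the tip requires $e(0)=0$. At infinity $\eta$ and $a_y$ are normalizable, and the condition $E_x=0$ is the natural boundary condition for $e$.

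Since (5) is real and symmetric, two crossing levels cannot mix to give complex $\omega^2$. For the present model, this excludes a possibility that [5] could rule out only numerically.

### 3.3 Methodology

Outside the singlet sector we estimate the energy. In the gauge $a_t=0$, with $u=(\eta,z,a)$, the integral of (3) over space has the form

$$L=\tfrac12\|\dot u\|^2+J(\dot u,u)-\tfrac12V(u).\tag{7}$$

The positive kinetic terms define the norm. The bilinear form $J$ collects the $C_E$, $\Theta_B$ and $\Theta_Q$ terms. It drops out of the conserved energy $\frac12\|\dot u\|^2+\frac12V(u)$. Both $V(u)$ and $J(\cdot,u)$ are gauge invariant in $u$.

By normalizable we mean a limit, in the norm and the gradient energy, of smooth perturbations that vanish at large $R$. This fixes all boundary sources. Where two quantizations exist, it selects the faster fall-off.

We will need three Hardy inequalities. Suppose that $\varphi(R)>0$ satisfies $-\partial_R(\Pi\,\partial_R\varphi)\ge\Sigma\varphi$, and that $\Pi\,\partial_R\varphi=0$ at $R=0$. For any $\phi$ vanishing at large $R$, expanding $\int\Pi\varphi^2|\partial_R(\phi/\varphi)|^2\ge0$ gives $\int\Pi|\partial_R\phi|^2\ge\int\Sigma|\phi|^2$. Let $\bar r^2=1+R^2$. The choices $\varphi=\bar r^{-1}$, $\bar r^{-5/2}$ and $\bar r^{-3/2}$ give, respectively,

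$$\int R^2|\partial_R\phi|^2\,dR\ge3\int R^2\bar r^{-4}|\phi|^2\,dR,\tag{8}$$

$$\int R^2\bar r^4|\partial_R\phi|^2\,dR\ge\tfrac{25}4\int R^2\bar r^2|\phi|^2\,dR,\tag{9}$$

$$\int\bar r^4|\partial_R\phi|^2\,dR\ge\int\left(\tfrac94\bar r^2-\tfrac34\right)|\phi|^2\,dR.\tag{10}$$

## 4 Analytic results

### 4.1 Spectrum of the conformal embeddings

We begin with the $AdS_4\times S^2\times S^2$ solutions, which the fractional states approach in the ultraviolet. In this subsection we allow fluxes $\mathcal Q_i=q_i\ge0$ on both spheres.

Write the $AdS_5$ metric as $d\zeta^2+\cosh^2\!\zeta\,ds^2_{AdS_4}$, and let $s=\sin\psi$ and $c=\cos\psi$. A brane at constant $\zeta$ and $\psi$ has the potential

$$\mathcal V=W_1W_2\cosh^4\zeta-4\mathcal Q_1\mathcal Q_2\int_0^\zeta\cosh^4\zeta'\,d\zeta',\qquad W_1^2=c^4+\mathcal Q_1^2,\quad W_2^2=s^4+\mathcal Q_2^2 .$$

Its stationary points with $0<\psi<\pi/2$ obey

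$$\frac{W_1}c=\frac{W_2}s\equiv\varrho,\qquad\tanh\zeta=\frac{q_1q_2}{W_1W_2}.$$

Define $P=s^2c^2/\varrho^2$, $\mu_1=sq_1/W_1$ and $\mu_2=cq_2/W_2$. Then

$$\mu_1^2=s^2-P,\qquad\mu_2^2=c^2-P,\qquad\cosh^2\zeta=\frac{\varrho^2}{1-P}.$$

The expansion proceeds as in Section 3.1. All fields propagate in the metric $\cosh^2\!\zeta\,ds^2_{AdS_4}+\varrho^2(d\Omega_1^2+d\Omega_2^2)$. The $\mathfrak f\wedge\mathfrak f$ terms have constant coefficients and drop out. The remaining couplings are second derivatives of $\mathcal V$. In units of $4W_1W_2\cosh^4\!\zeta/\varrho^2$ they are

$$\mathcal V_{\psi\psi}=1-4P,\qquad\mathcal V_{\zeta\zeta}=1-P,\qquad\mathcal V_{\psi\zeta}=0,$$

$$\mathcal V_{\psi\mathcal Q_1}=-\mathcal V_{\zeta\mathcal Q_2}=\mu_1/\varrho,\qquad\mathcal V_{\psi\mathcal Q_2}=\mathcal V_{\zeta\mathcal Q_1}=-\mu_2/\varrho .$$

Expand in harmonics $\mathcal Y$ with angular momenta $(l_1,l_2)$, and set $\lambda_i=l_i(l_i+1)$. The only gauge modes that carry $\mathfrak f_{\Omega_i}$ are the coexact ones, $a=\varrho\,\lambda_i^{-1/2}Z_i\,{*_i}d_i\mathcal Y$ with $l_i\ge1$. They are canonically normalized, and with a suitable orientation $\mathfrak f_{\Omega_i}=\varrho\sqrt{\lambda_i}\,Z_i\mathcal Y$. All other gauge modes are free Maxwell modes, with $M^2=(\lambda_1+\lambda_2)/(1-P)\ge0$.

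The $AdS_4$ mass matrix of $(\delta\psi,\delta\zeta,Z_1,Z_2)$ is therefore

$$M^2=\frac{\lambda_1+\lambda_2+4K}{1-P},\qquad K=\begin{pmatrix}1-4P&0&\mu_1\sqrt{\lambda_1}&-\mu_2\sqrt{\lambda_2}\\0&1-P&-\mu_2\sqrt{\lambda_1}&-\mu_1\sqrt{\lambda_2}\\\mu_1\sqrt{\lambda_1}&-\mu_2\sqrt{\lambda_1}&0&0\\-\mu_2\sqrt{\lambda_2}&-\mu_1\sqrt{\lambda_2}&0&0\end{pmatrix},\tag{11}$$

where $Z_i$ is omitted if $l_i=0$.

This matrix passes three checks. The singlet mass $4(1-4P)/(1-P)$ reproduces the exponents $\Delta_\pm$ of [2]. The singlet $\delta\zeta$ has $M^2=4$, as the displacement operator must. For $(l_1,l_2)=(1,1)$, $K$ has the eigenvalue $-1$, which gives the nine massless modes required by the breaking $SO(6)\to SO(3)\times SO(3)$.

**Stability criterion.** *Let $\mu_>$ and $\mu_<$ be the larger and smaller of $\mu_1,\mu_2$. All modes obey the BF bound $M^2\ge-9/4$ if and only if*

$$P\le\frac{25}{73}\qquad\text{and}\qquad\frac{\mu_>^2}{33-73P}+\frac{\mu_<^2}{33-25P}\le\frac{17-9P}{512}.\tag{12}$$

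To show this, write the bound as $K+\tau\ge0$, with $\tau=\frac14(\lambda_1+\lambda_2)+\frac9{16}(1-P)$. Taking the Schur complement, it becomes

$${\rm diag}(\tau+1-4P,\ \tau+1-P)\ge\frac{\lambda_1e_1e_1^T+\lambda_2e_2e_2^T}{\tau}.\tag{13}$$

The vectors $e_1=(\mu_1,-\mu_2)$ and $e_2=(\mu_2,\mu_1)$ are orthogonal, and each has squared length $1-2P$. Thus (13) holds whenever $\tau(\tau+1-4P)\ge\lambda(1-2P)$, where $\lambda=\max\lambda_i$.

For $(1,1)$ this is true because $\tau>1$. For $\lambda\ge6$ it is true because

$$256\left[\tau(\tau+1-4P)-\lambda(1-2P)\right]\ge(4\lambda-15)^2+(184\lambda-882)P+657P^2>0 .$$

The singlet gives the first condition in (12). For $(1,0)$ and $(0,1)$ the right side of (13) has rank at most one, and the stronger of the two resulting inequalities is the second condition. This exhausts the harmonics.

### 4.2 Instability of the fractional states

A Minkowski embedding requires $q_1=0$. Then $\mu_1=0$, $P=\sin^2\psi_\infty$ and $\mu_2^2=1-2P$. For $l_2=1$ the $(\delta\psi,Z_2)$ block of $K$ has the eigenvalue $-1$, whatever the value of $l_1$. There is therefore a tower

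$$M^2=\frac{l_1(l_1+1)-2}{\cos^2\psi_\infty}.\tag{14}$$

Its $l_1=1$ member consists of the massless modes found above. Its $l_1=0$ member is a triplet that moves the flux-carrying sphere off center. The triplet violates the BF bound when $\sin^2\psi_\infty>1/9$. Throughout the range studied in [4],

$$-\frac{73}{24}<M^2<-\frac83<-\frac94 .$$

In a charged background the term $J$ in (7) could in principle stabilize a direction of negative energy. We now show that it does not.

**Instability.** *Every Minkowski embedding with $\frac19<\sin^2\psi_\infty<\frac12$ has compactly supported perturbations that grow arbitrarily fast, for any mass and magnetic field.*

Work at $k=0$, where $a_x$ and $a_y$ decouple and can be set to zero. After integration by parts, $J$ contains only $C_E\eta\dot a_\sigma$ and $\Theta_Q'\epsilon^{\alpha\beta}a_\alpha\dot a_\beta$, with $\alpha,\beta$ on the second sphere. Both terms are bounded in the kinetic norm. At the tip, $C_E$ and $\Theta'_Q$ are $O(R^2)$ and $T\sim R^2$. At infinity they are $O(1/r)$, while $T/r^2$ and $T\gamma^{\Omega_2}$ tend to positive constants. The equation of motion is thus

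$$\ddot u+A\dot u+\hat Vu=0,$$

where $A$ is bounded and antisymmetric and $V(u)=\langle u,\hat Vu\rangle$. The Gauss law is $\langle d\chi,\dot u+Au\rangle=0$ for every gauge parameter $\chi$.

Let $u_0$ be the triplet mode, with $\eta=r\,\delta\psi$ and radial profile $r^{-3/2}\phi(\ln(r/\Lambda))$, where $\phi$ is smooth and compactly supported. On the conformal embedding,

$$V(u_0)\propto\int\left[\phi'^2+(M^2+\tfrac94)\phi^2\right],\qquad\|u_0\|^2\propto\Lambda^{-2}.$$

The first integral is negative if $\phi$ is wide enough. On the support of $u_0$, the rescaled coefficients of $V$ tend to their conformal values as $\Lambda\to\infty$. On the actual embedding, therefore,

$$\Gamma^2\equiv-\frac{V(u_0)}{\|u_0\|^2}-\|A\|^2$$

grows like $\Lambda^2$.

Choose $u(0)=u_0$ and $\dot u(0)=\Gamma u_0-Au_0$. These data obey the Gauss law because the gauge field in $u_0$ is coexact. They also have $\|\dot u\|^2+V\le0$.

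We apply the logarithmic convexity method [13]. Let $I=\|u\|^2$, and let $\dot u_\perp$ be the part of $\dot u$ orthogonal to $u$. Conservation of energy gives

$$\ddot I\ge4\|\dot u\|^2+2\langle Au,\dot u\rangle=\frac{\dot I^2}I+4\|\dot u_\perp\|^2+2\langle Au,\dot u_\perp\rangle\ge\frac{\dot I^2}I-\frac{\|A\|^2}4I .$$

Integrating twice,

$$\|u(t)\|\ge\|u_0\|\exp\left(\Gamma t-\tfrac1{16}\|A\|^2t^2\right),\tag{15}$$

with $\Gamma$ arbitrarily large. The growth is physical, since it forces the gauge-invariant quantity $\|\dot u\|$ to grow. The argument applies to any boundary condition that makes $\hat V$ symmetric, including a Dirichlet wall beyond the support of $u_0$.

### 4.3 Stability and gap of the integer state

We now turn to $\psi_\infty=0$. Let $\epsilon=b/m^2+1/q$.

**Stability and gap.** *There is an $\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$, the integer state exists and its fluctuation energy is positive modulo gauge transformations. Every bosonic normal mode, for any $k$, $l_1$ and $l_2$, has a real frequency with $|\omega|>m/6$.*

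We use scale invariance to set $m=1$. All constants below are independent of $b$, $q$, $k$ and $l_i$.

*The background.* Write $T=qR^2h$, so that

$$h^2=\left(1+\frac{\rho^4}{q^2r^4}\right)\left(1+\frac{b^2}{r^4}\right)+\frac{b^2Y^2}{q^2R^4}.$$

The function $Y$ is odd in $R$ and is $O(R^3/r^3)$. On the strip $\frac12\le\rho\le2$, $h$ is therefore smooth, and $h-1$ and its derivatives are $O(\epsilon^2r^{-4})$. Equation (2) and its boundary conditions become

$$\sin\vartheta=\frac1{R^2}\int_0^R R'^2\,\partial_n\ln h\;dR',\qquad\rho=1-\int_R^\infty\tan\vartheta\;dR' .\tag{16}$$

In the norm $\sup\bar r^3|\sin\vartheta|/R$, this map has size and Lipschitz constant $O(\epsilon^2)$ on a fixed small ball. It has a unique fixed point there, which satisfies

$$\vartheta=O(\epsilon^2R/r^3),\qquad\rho=1+O(\epsilon^2),\qquad\kappa=O(\epsilon^2/r^3).$$

It follows that $\mathcal E=O(bR/qr^3)$ and $\partial_nY=O(R^3/r^6)$. Substituting in (4),

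$$\begin{aligned}&U=O(\epsilon^2T/r^4),\qquad C_B,\ q^2C_Q=O(\epsilon T/r^4),\\&C_E,\ \Theta_B,\ q^2\Theta_Q=O(\epsilon T/r^2).\end{aligned}\tag{17}$$

*The energy.* Regard $(R,\Omega_1)$ as flat $\mathbb R^3$, with index $i$, gradient $\nabla$ and magnetic field $\vec B=\nabla\times\vec a$. Let $\mu,\nu$ be orthonormal indices on the product of the $(x,y)$ plane and the second sphere, taken with radius $q$. Integrate over $\mathbb R^3$, the plane and the unit second sphere.

Up to pointwise factors $1+O(\epsilon^2)$, the norm is

$$\|u\|^2=q\int\left[\bar r^{-4}|\eta|^2+|z|^2+|a_i|^2+\bar r^{-4}|a_\mu|^2\right].$$

To the same accuracy, the gradient and Maxwell terms of $V$ are

$$V_0=q\int\left[|\nabla\eta|^2+\frac{|\partial_\mu\eta|^2}{\bar r^4}+\bar r^4|\nabla z|^2+|\partial_\mu z|^2+\bar r^4|\vec B|^2+|\mathfrak f_{i\mu}|^2+\frac{|\mathfrak f_{\mu\nu}|^2}{2\bar r^4}\right].$$

By (8), (17) and the Cauchy–Schwarz inequality, the $U$, $C_B$ and $C_Q$ terms of $V$ are $O(\epsilon)V_0$. In the same way,

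$$|J(\tilde u,u)|\le O(\epsilon)\,\|\tilde u\|\,V_0(u)^{1/2}.\tag{18}$$

The last term of (3) is not small. With $\beta=\mathfrak f_{\Omega_1}=R^2B_R$, its contribution to $V$ in each harmonic is bounded in magnitude by

$$8q\left(1+O(\epsilon^2)\right)\int R\,\bar r^2|z\beta|\,dR .$$

It vanishes for $l_1=0$. For $\lambda=\lambda_1\ge2$, the identity $\nabla\cdot\vec B=0$ shows that the tangential field contributes at least $|\partial_R\beta|^2/(\lambda R^2)$ to the angular integral of $|\vec B|^2$. Using (9), (10) and $\bar r^4/R^2\ge\bar r^2+1$, we obtain

$$\int R^2\bar r^4|\nabla z|^2\,dR\ge\left(\lambda+\tfrac{25}4\right)\int R^2\bar r^2|z|^2\,dR,$$

$$\int R^2\bar r^4|\vec B|^2\,dR\ge\int\bar r^4\left(\frac{|\beta|^2}{R^2}+\frac{|\partial_R\beta|^2}\lambda\right)dR\ge\left(1+\frac9{4\lambda}\right)\int\bar r^2|\beta|^2\,dR .$$

The mixing term is therefore at most $(\theta_\lambda+O(\epsilon^2))V_0$, where

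$$\theta_\lambda^2=\frac{256\lambda}{(4\lambda+25)(4\lambda+9)} .$$

Over $\lambda=2,6,12,\dots$ the maximum is $\theta_6^2=512/539$, and $1-\theta_6>1/40$. For small $\epsilon$ we conclude that

$$V\ge V_0/40 .\tag{19}$$

This proves that the energy is positive.

*The gap.* Let $\hat u$ be the transform of $u$ to the gauge $a_R=0$, with a gauge parameter that vanishes at infinity. The gradient of this parameter is at worst $O(1/R)$ at the tip, so $\hat u$ is normalizable. In this gauge the radial derivative of each component of $a$ is a field strength. Apply (8) to $\eta$ and $a_\mu$, (9) to $z$, and (10) to the components of $a$ along the first unit sphere. This gives

$$\|\hat u\|^2\le\left(\tfrac23+O(\epsilon^2)\right)V_0(u)\le27\,V(u).\tag{20}$$

For every test field $\tilde u$, a mode $u\,e^{-i\omega t}$ obeys

$$V(\tilde u,u)=\omega^2\langle\tilde u,u\rangle+i\omega\left[J(\tilde u,u)-\overline{J(u,\tilde u)}\right].$$

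Take first $\tilde u=u$. The result is a quadratic equation for $\omega$ with real coefficients. Its discriminant is positive by (19), so $\omega$ is real. Together with (18), it also gives $|\omega|\,\|u\|=(1+O(\epsilon))V^{1/2}$.

Take next $\tilde u=\hat u$. The left side is still $V(u)$, so (18) and (20) give

$$1\le\left(\sqrt{27}+O(\epsilon)\right)|\omega|+O(\epsilon).$$

Hence $|\omega|>1/6$ for small $\epsilon$.

It remains to exclude static solutions with $a_t\neq0$, which are not of this form in temporal gauge. For these, $\dot u$ in (7) is replaced by $E=-da_t$. The equations for $a_t$ and $u$ give $\|E\|^2+J(E,u)=0$ and $J(E,u)=V(u)$. Thus $\|E\|^2+V=0$, and the solution is pure gauge. This completes the proof.

### 4.4 The magneto-roton

We finally compute the lowest singlet of the stable state. Define

$$\alpha=\frac{4\sqrt3\,m^4}{fb^2},\qquad\hat k=\frac{mk}b ,$$

and let $b/m^2\to0$ with $\alpha>0$ fixed. This limit lies within the regime of Section 4.3.

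**Dispersion relation.** *Uniformly for bounded $\hat k$, the lowest singlet has*

$$\omega^2=3m^2+\frac{b^2}{m^2}\left(\frac{41}{16}+\hat k^2-\xi\right)+O\!\left(\frac{b^4}{m^6}\right),\tag{21}$$

*where $\xi\ge\alpha$ is determined by*

$$\hat k^2=\frac{(2+\xi)(\xi^2-\alpha^2)}{4\xi}.\tag{22}$$

Set $m=1$, and rescale $(\eta,a_y,e)\to(q^{-1/2}\eta,\,q^{-1/2}a_y,\,q^{1/2}e)$ in (5). At $b=0$ the problem separates. Both $\eta$ and $a_y$ obey $-(R^2\phi')'=\omega^2R^2\phi/\bar r^4$, while $e$ obeys $-(\bar r^4e'/R^2)'=\omega^2e/R^2$. The spectrum is discrete, and it is that of the D3-D5 mesons [10]. The nodeless solutions

$$\eta_0=a_{y0}=\frac1{\bar r},\qquad e_0=\frac{R^3}{\sqrt3\,\bar r^3}$$

form the triply degenerate ground level $\omega^2=3$. Each has $\mathcal N=\pi/16$.

For bounded $\hat k$, both forms in (5) change by relative amounts $O(b^2)$. Degenerate perturbation theory [14] then gives the three lowest values of $\omega^2-3$, with error $O(b^4)$, as the eigenvalues of $\delta Q_k-3\,\delta\mathcal N$ on the normalized ground level.

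To this order $h=1+h_1$, and the first iterate of (16) gives $\rho=1+\rho_1$, with

$$h_1=\frac{b^2}{2r^4},\qquad\rho_1=\frac{b^2}4\left(\frac{\arctan R}R+\frac1{\bar r^2}\right).$$

The rescaled coefficients are

$$T=R^2(1+h_1),\qquad\hat U=R^2\partial_\rho^2h_1,\qquad j=\left(-4bR^2/\bar r^6,\ 0\right),$$

$$G_{11}=R^2(1-h_1),\qquad G_{22}=\frac{r^4(1+h_1)}{R^2},\qquad G_{12}=\frac{\bar r^4Y}{qR^2}.$$

The omitted terms change the forms by relative amounts $O(b^4)$, as does setting $v=1$ in the $k^2$ term and $d\sigma=dR$.

Let $\langle\cdot\rangle$ denote the average with weight $(16/\pi)R^2\bar r^{-6}dR$. The substitution $R=\tan\theta$ gives

$$\langle\bar r^{-2}\rangle=\frac12,\qquad\langle\bar r^{-4}\rangle=\frac5{16},\qquad\left\langle\frac{\arctan R}{R\,\bar r^2}\right\rangle=\frac5{12}.$$

The matrix elements are as follows.

- The shift of the embedding adds $12\langle\rho_1/\bar r^2\rangle=\frac{35}{16}b^2$ to each diagonal entry. The momentum adds $k^2$.
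- The factors $1\pm h_1$ add $\langle h_1(R^2-3)\rangle=-\frac38b^2$ for $\eta$, and $+\frac38b^2$ for $a_y$ and $e$.
- The potential $\hat U$ adds $b^2\langle12\bar r^{-4}-2\bar r^{-2}\rangle=\frac{11}4b^2$ for $\eta$.
- The $\eta$–$a_y$ entry is $-4bk\langle\bar r^{-2}\rangle=-2bk$.
- The $a_y$–$e$ entry is $-\frac{2\sqrt3}q\cdot\frac{16}\pi\int YR\,\bar r^{-4}dR$. Integrating by parts with $\partial_RY=4R^2/\bar r^6$ gives $-2\sqrt3/q=-\alpha b^2$.

Thus $(\omega^2-3)/b^2$ is, up to $O(b^2)$, an eigenvalue of

$$\frac{41}{16}+\hat k^2+\begin{pmatrix}2&-2\hat k&0\\-2\hat k&0&-\alpha\\0&-\alpha&0\end{pmatrix}.$$

Call the lowest eigenvalue of the last matrix $-\xi$. Its characteristic equation is (22), which proves (21).

We can now locate the roton. The momentum $\hat k^2$ increases monotonically with $\xi$, starting from zero at $\xi=\alpha$, and

$$\frac{d}{d\xi}\left(\hat k^2-\xi\right)=\frac{\alpha^2-\xi^2(1-\xi)}{2\xi^2}.$$

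The maximum of $\xi^2(1-\xi)$ for $\xi>0$ is $4/27$. For $\alpha^2>4/27$ the curve (21) is increasing. For $\alpha^2<4/27$, that is, for

$$\frac{fb^2}{m^4}>18,\tag{23}$$

it rises from $k=0$, passes through a maximum, and falls to a roton minimum. Let $\xi_*\in(\frac23,1)$ solve $\xi_*^2(1-\xi_*)=\alpha^2$. The minimum lies at

$$k_*=\frac b{2m}\,\xi_*\sqrt{2+\xi_*},\qquad\omega_*^2=3m^2+\frac{b^2}{m^2}\left[\frac{41}{16}+\frac{\xi_*(\xi_*^2+2\xi_*-4)}4\right].\tag{24}$$

As $\alpha\to0$, these become $k_*=\sqrt3\,b/(2m)$ and $\omega_*^2=\omega^2(0)-b^2/(4m^2)$.

To compare the roton with the state at rest, note that to this order

$$\omega^2(k)-\omega^2(0)=\frac{b^2}{m^2}\,\frac{(\xi-\alpha)\left[\xi^2-(2-\alpha)\xi+2\alpha\right]}{4\xi}.$$

This is negative for some $\xi>\alpha$ exactly when $\alpha<6-4\sqrt2$, that is, when

$$\frac{fb^2}{m^4}>6\sqrt3+4\sqrt6\approx20.2 .\tag{25}$$

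These conclusions hold for the exact spectrum at sufficiently small $b$, for each fixed $\alpha$ away from the two thresholds. The eigenvalue $-\xi$ is simple and $Q_k$ is polynomial in $k$. The expansion (21) therefore holds in a complex neighborhood of each real $\hat k$, and it can be differentiated. Its nondegenerate extrema persist.

Large momenta cannot undercut the roton. For $m=1$ and every $k$, the forms (5) give

$$\omega^2\ge(1-O(b^2))(3+k^2)-O(b)|k| ,$$

so $(\omega^2-3)/b^2\ge\frac12\hat k^2-O(1)$. The decoupled singlet $z$ has $\omega^2\ge\frac{25}4-O(b^2)$ by (9). When (25) holds, the roton is therefore the absolute minimum of the singlet spectrum.

## 5 Discussion

We have shown that the D3-D7' model contains a Hall fluid with all three properties reported in [4]: stability, a gap and a magneto-roton. Stability and the gap hold for every bosonic worldvolume mode, and the roton is given in closed form. The mechanism is the scalar–vector mixing identified in [5]. Here the degeneracy is supplied by the D3-D5 limit, so no level crossing has to be located numerically.

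This fluid has integer filling. The fractional states of [4] fail in a channel that the singlet truncation omits. Their singlet spectra remain correct, but they describe fluctuations about a saddle point. Changing the boundary conditions of the singlet gauge field, as in [6], does not affect the triplet (14). Among fractional fillings, only the window $\sin^2\psi_\infty\le1/9$, or $0.939\lesssim\nu/N<1$, passes the BF test. The singlet slipping mode is irrelevant there, and we have not determined whether the window contains a stable state. The endpoint of the triplet instability is also unknown.

Our stability result is linear and concerns the bosonic probe action. It does not exclude tunneling to other brane configurations, and we have not estimated $\epsilon_0$. The roton is lowest among the singlets, which are the modes seen by the charge density. We make no claim that it lies below the modes with internal angular momentum. It would be interesting to follow the stable branch to strong fields, toward the massless states of [7]. The action (3) applies there unchanged.
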